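\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Long}{\mathcal{L}}
\newcommand{\Short}{\mathcal{P}}
\newcommand{\slab}{\mathsf{slab}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\ran}{\mathsf{range}}
\newcommand{\Ca}{\textsf{C1}}
\newcommand{\Cb}{\textsf{C2}}

\title{Hidden Surface Removal for Rectangles in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study hidden surface removal for $n$ opaque axis-parallel rectangles
  stacked at different heights, also known as window rendering. We give a
  deterministic word RAM algorithm that computes their visibility map in
  $O(n\log n+k)$ time and $O(n+k)$ space, where $k$ is the complexity of the
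  map. It accesses the input coordinates only through comparisons, and its
  running time is optimal among such algorithms. The best earlier bound that
  we know of is $O(n\log n+k\log n/\log(1+k/n))$, due to Goodrich, Atallah and
  Overmars (1993). We assign each crossing in the map to one canonical place
  in a segment tree, and let the two sides that form the crossing reach that
  place from opposite directions.
\end{abstract}

\section{Introduction}
Hidden surface removal is among the oldest problems shared by computer
graphics and computational geometry~\cite{Dorward}. Its object-space version
reads as follows.
\begin{quote}
  Given a set of opaque objects and a viewing direction, compute the
  \emph{visibility map}: the subdivision of the viewing plane into maximal
  connected regions in each of which one object, or no object, is seen.
\end{quote}
This paper treats scenes of $n$ axis-parallel rectangles that are parallel to
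the $xy$-plane and are viewed from $z=+\infty$. Overlapping windows on a
screen and the layers of a circuit layout form such scenes. So do the top
faces of any set of axis-parallel boxes.

The number $k$ of vertices of the map ranges from four to $\Theta(n^2)$, so
the running time should depend on $k$. Listing all crossings of sides and
discarding the hidden ones does not achieve this. It can take quadratic time
on a scene in which one rectangle hides all the others. The best possible
bound is $O(n\log n+k)$, in which each vertex costs constant time.

\paragraph{Previous Work.}
When heights are ignored, the problem becomes that of computing the contour of
a union of rectangles, for which $O(n\log n+k)$ time has been known since
1984~\cite{Guting}. With heights, G\"uting and Ottmann~\cite{GO} obtained
$O((n+k)\log^2n)$ time. Faster algorithms followed from Preparata et
al.~\cite{PVY} and from Bern~\cite{Bern}, who reached $O((n+k)\log n)$. For
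reporting the visible edges, Mehlhorn et al.~\cite{MNU} obtained
$O(n\log n+k\log(n^2/k))$ time, and Kitsios and Tsakalidis~\cite{KT} obtained
$O((n+k)\log n)$ time with linear working space.

Goodrich et al.~\cite{GAO} gave a trade-off between the cost of the input and
the cost of the output, which yields
\[
  O\Bigl(n\log n+k\,\frac{\log n}{\log(1+k/n)}\Bigr)
\]
time. This is optimal for $k=O(n)$ and for $k=\Omega(n^{1+\varepsilon})$, but
not in between. For $k=\Theta(n\log n)$, for instance, it exceeds
$n\log n+k$ by a factor of $\Theta(\log n/\log\log n)$. To our knowledge, this
gap has remained open since.

\paragraph{Our Result.}
We close the gap with a deterministic algorithm that takes $O(n\log n+k)$ time
and $O(n+k)$ space. The rectangles may share $x$- and $y$-coordinates. The
algorithm sorts the input by comparisons, and then runs on a word RAM with
words of $\Theta(\log n)$ bits. We do not claim the bound for a pointer
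machine.

Both terms are necessary. Writing the output takes $\Omega(k)$ time. Moreover,
given distinct numbers $a_1,\dots,a_n\in(0,1)$, place the rectangle
$[a_i,1]\times[0,1]$ at height $a_i$. The map has $O(n)$ vertices and a walk
along it sorts the numbers, so $\Omega(n\log n)$ comparisons are needed.

Our starting point is an idea of Oh and Ahn~\cite{OhAhn}, who removed a
logarithmic factor per output from a different problem: reporting the pairs of
rectangles that intersect inside a query rectangle. They isolate the crossing
configuration, give each crossing pair a unique \emph{canonical node} in a
segment tree, and \emph{trim} the rectangles so that whatever is retrieved at
a node certifies an output there. We follow the same plan. Their choice of
node does not suffice here, because a crossing can be hidden by a third
rectangle stored at any level of the tree. We therefore choose the canonical
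place by comparing heights. Above it, a horizontal side can be traced down the
tree in constant time per output. Below it, a vertical side can be traced up
the tree at the same cost. The two sides meet in the middle.

Several other ingredients are known. Cells without corners appear in the work
of G\"uting~\cite{Guting} and of Overmars and Yap~\cite{OY}. Pruning a segment
tree search by minimum and maximum heights is used in~\cite{Bern,GAO}. Our
sampling of row boundaries comes from fractional cascading~\cite{CG}.
\medskip

We assume that $n\ge2$, that the rectangles have positive area, and that their
heights are distinct (ties may be broken arbitrarily). After sorting, we
replace the distinct $x$-coordinates by $1,\dots,m$, the distinct
$y$-coordinates by $1,\dots,m'$, and the heights by $1,\dots,n$. Here
$m,m'\le2n$. For non-integers $x$ and $y$, let $z(x,y)$ be the largest height
of a rectangle containing $(x,y)$. A maximum over the empty set is always $0$.
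A \emph{grid point} is a point of $\{1,\dots,m\}\times\{1,\dots,m'\}$, and its
\emph{labels} are the values of $z$ on the four unit squares around it. A grid
point is a \emph{vertex} of the map unless, on these four squares, $z$ depends
on $x$ only or on $y$ only.

Besides radix sort, we use the following two tools.
\begin{itemize}
\item \emph{Painting.} Given $q$ weighted intervals with endpoints in
  $\{0,\dots,r\}$, sorted by weight, we can find the largest weight covering
  each unit interval in $O(q+r)$ time. We process the intervals by decreasing
  weight, and skip the unit intervals already painted using the linear-time
  union--find structure of Gabow and Tarjan~\cite{GT} on a path.
\item \emph{Small sets.} A set of $O(\log n)$ integers, each of one word, can
  be stored in linear space with deterministic constant-time insertion, rank
  and select~\cite{PT}. The most significant set bit of a word can be found in
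  constant time~\cite{FW}.
\end{itemize}

\section{Finding the Vertices in a Band}\label{sec:band}
Fix integers $0\le y_0<y_1\le m'+1$, and consider the open \emph{band}
$B=(0,m+1)\times(y_0,y_1)$. A rectangle is \emph{inner} if one of its
horizontal sides lies in $B$. Any other rectangle that meets $B$ extends over
the full height of $B$. Let $t$ be the number of inner rectangles, let $k_B$
be the number of vertices in $B$, and put
\[
  M=n+t\log n.
\]
We report the vertices in $B$, with their labels, in $O(M+k_B)$ time and
space. A single band containing the whole scene already gives the desired time
bound. Narrower bands serve only to save space in Section~\ref{sec:map}.

\subsection{Cells and Configurations of Grid Points}

\paragraph{Segment Tree.}
Each node $v$ of a binary tree $T$ has an open interval $\slab(v)$. The root
has $(0,m+1)$. A node with slab $(l,r)$ is a leaf if $r-l=1$. Otherwise, it is
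split at $x_v=\lfloor(l+r)/2\rfloor$ into children with slabs $(l,x_v)$ and
$(x_v,r)$. The tree has $O(n)$ nodes and height $O(\log n)$, and each of
$1,\dots,m$ equals $x_v$ for exactly one node $v$.

Let $\Long(v)$ be the set of inner rectangles whose $x$-projections contain
$\slab(v)$. Let $\Short(v)$ be the set of inner rectangles having a vertical
side with $x$-coordinate in $\slab(v)$. For a child $w$ of $v$, we have
\[
  \Short(w)\subseteq\Short(v),\qquad \Long(v)\subseteq\Long(w),\qquad
  \Long(w)\setminus\Long(v)\subseteq\Short(v).
\]
As in any segment tree~\cite{book}, an inner rectangle belongs to $O(\log n)$
of the sets $\Short(v)$ and to $O(\log n)$ of the sets
$\Long(w)\setminus\Long(v)$, and these can be found in $O(\log n)$ time.

\paragraph{Rows and Cells.}
We give each node $v$ a sorted list $Y_v$ of integers. The list of the root
contains all integers in $[y_0,y_1]$, of which there are at most $2t+2$. For a
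child $w$ of $v$, the list $Y_w$ consists of
\begin{itemize}
\item $y_0$ and $y_1$,
\item the $y$-coordinates in $(y_0,y_1)$ of the horizontal sides of the
  rectangles of $\Short(w)$, and
\item every fourth element of $Y_v$.
\end{itemize}
Thus $Y_w\subseteq Y_v$. A \emph{row} of $v$ is an open interval between two
consecutive elements of $Y_v$. Each row of $w$ contains between one and four
rows of $v$. A \emph{cell} of $v$ is a product $C=\slab(v)\times\rho$, where
$\rho=\row(C)$ is a row of $v$.

\begin{lemma}\label{lem:size}
  There are $O(M)$ cells, and they can be constructed in $O(M)$ time.
\end{lemma}
\begin{proof}
  Let $N=\sum_v|Y_v|$. A node passes at most a quarter of its list to each of
  its two children, so
  \[
    N\le 2t+2+\sum_w\bigl(2+2|\Short(w)|\bigr)+N/2=O(M)+N/2.
  \]
  Hence $N=O(M)$. One radix sort orders the coordinates contributed by all the
  sets $\Short(w)$. The lists are then built from the root down by merging.
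\end{proof}

\paragraph{Profiles.}
Let $C$ be a cell of $v$, and let $(x,y)\in C$ have non-integer coordinates.
Among the rectangles containing $(x,y)$, let $g_C(y)$ be the largest height of
one in $\Long(v)$, and let $f_C(x)$ be the largest height of one not in
$\Long(v)$. The first value clearly does not depend on $x$. The second does
not depend on $y$, since each such rectangle is in $\Short(v)$ or is not
inner, and so has no horizontal side with $y$-coordinate in $\row(C)$. Thus
\begin{equation}\label{eq:max}
  z(x,y)=\max\{f_C(x),g_C(y)\}\qquad\text{on }C.
\end{equation}
We call $f_C$ and $g_C$ the \emph{profiles} of $C$. They are constant between
consecutive integers. We never store them explicitly.

\begin{observation}[Two Configurations of Grid Points]\label{obs:conf}
  Let $(i,j)$ be a grid point in $B$, and let $v$ be the node with $x_v=i$.
  Exactly one of the following holds.
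  \begin{itemize}
  \item \Ca. $j\in Y_v$, and the point lies between two consecutive cells of $v$.
  \item \Cb. $j\notin Y_v$, and the point lies inside a cell of $v$.
  \end{itemize}
\end{observation}
There are only $O(M)$ \Ca-points, and they include all corners of rectangles
in $B$. We can afford to inspect each of them. The \Cb-points, which may be
quadratically many, are the main difficulty.

\subsection{Reporting \Ca-vertices}

\paragraph{Arcs and Floors.}
Let $C$ be a cell of $v$, and let $w$ be a child of $v$. We draw an \emph{arc}
$\alpha$ from $C$ to the unique cell $C'$ of $w$ with
$\row(C)\subseteq\row(C')$. Its \emph{floor} $\varphi(\alpha)$ is the largest
height of a rectangle of $\Long(w)\setminus\Long(v)$ whose $y$-projection
contains $\row(C)$. Since $\Long(w)\setminus\Long(v)\subseteq\Short(v)$, the
$y$-projection of every other rectangle of this set is disjoint from
$\row(C)$. Therefore,
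\begin{align}
  f_C(x)&=\max\{\varphi(\alpha),f_{C'}(x)\}&&\text{for }x\in\slab(w),\label{eq:f}\\
  g_{C'}(y)&=\max\{\varphi(\alpha),g_C(y)\}&&\text{for }y\in\row(C).\label{eq:g}
\end{align}
The \emph{summary} of a profile consists of its minimum, maximum, first and
last values.

\begin{lemma}\label{lem:summary}
  In $O(M)$ time, we can compute all floors and summaries, and report all
  \Ca-vertices with their labels.
\end{lemma}
\begin{proof}
  The sets $\Long(w)\setminus\Long(v)$ have total size $O(M)$. By radix sort,
  we order each of them by height, and locate in $Y_v$ the horizontal sides of
  its rectangles, clipped to the band. Painting the rows of $v$ once for each
  child $w$ then gives all floors in $O(M)$ total time.

  For a cell $C$ of a leaf, $f_C$ is constant. Its value is the largest height
  of a non-inner rectangle that meets $B$ over the slab of the leaf. One more
  painting gives these values for all leaves in $O(n)$ time. For a cell $C$ of
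  the root, $g_C=0$. Each cell has at most two outgoing and four incoming
  arcs. Hence~\eqref{eq:f} gives the summaries of $f$ from the leaves up,
  and~\eqref{eq:g} gives those of $g$ from the root down, in constant time per
  cell.

  For a cell $C$ of an internal node $v$, equation~\eqref{eq:f} also gives the
  values of $f_C$ immediately to the left and right of $x_v$. Now consider a
  \Ca-point $(x_v,j)$. By~\eqref{eq:max}, its two lower labels follow from
  these values and the last value of $g$ in the cell below it. Its two upper
  labels follow in the same way from the cell above it. So each \Ca-point is
  tested in constant time.
\end{proof}

\subsection{Reporting \Cb-vertices}

\paragraph{Steps and Trimming.}
The \emph{step} of a profile at an integer of its domain is the open interval
between its values on the two sides of that integer. It is empty if these
values are equal. The \emph{range} of a profile $f$ is the open interval
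$\ran(f)=(\min f,\max f)$. To \emph{trim} an interval $I$ by $\varphi$ is to
replace it with $I\cap(\varphi,\infty)$. The steps of $\max\{\varphi,f\}$ are
the steps of $f$ trimmed by $\varphi$.

\begin{lemma}\label{lem:range}
  An open interval meets some step of a profile $f$ if and only if it meets
  $\ran(f)$.
\end{lemma}
\begin{proof}
  Every step lies in the range. The closed intervals between consecutive
  values of $f$ cover $[\min f,\max f]$, so the steps cover all but finitely
  many points of the range. An open interval that meets the range contains
  infinitely many of its points.
\end{proof}

\begin{lemma}\label{lem:vertex}
  A grid point $(i,j)$ inside a cell $C$ is a vertex if and only if the step
  $(a,b)$ of $g_C$ at $j$ meets the step $(c,d)$ of $f_C$ at $i$. In that case
  its labels are $\max\{a,c\}$, $b$, $d$ and $\max\{b,d\}$.
\end{lemma}
\begin{proof}
  Here $a\le b$ and $c\le d$ are the values of the profiles next to $j$ and
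  $i$. If $\max\{a,c\}<\min\{b,d\}$, then~\eqref{eq:max} gives the stated
  labels. The square labelled $\max\{a,c\}$ differs from both its horizontal
  and its vertical neighbor, so the point is a vertex. Otherwise, $a=b$,
  $b\le c$, $c=d$ or $d\le a$. Near the point, $z$ depends on $x$ only in the
  first two cases, and on $y$ only in the last two.
\end{proof}

\paragraph{Sources and Sinks.}
We extend the cells and arcs to a directed acyclic graph $G$.
\begin{itemize}
\item Let $C'$ be a cell of a child of $v$. For each $j\in Y_v\cap\row(C')$,
  we add a \emph{source} with an arc to $C'$. Its \emph{coordinate} is $j$,
  and its \emph{interval} is the step of $g_{C'}$ at $j$.
\item For each cell $C$ of an internal node $v$, we add a \emph{sink} with an
  arc from $C$. Its coordinate is $x_v$, and its interval is the step of $f_C$
  at $x_v$.
\end{itemize}
The new arcs have floor $0$. Each source and sink also records on which side
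of its coordinate the profile is higher. All of this follows from the
summaries by~\eqref{eq:f} and~\eqref{eq:g}. The graph $G$ has $O(M)$ nodes,
in- and out-degrees at most seven, and paths of length $O(\log n)$. It is
built in $O(M)$ time.

For a path $\pi$ starting at a source, let $I(\pi)$ be the interval of the
source trimmed by all floors on $\pi$. For a path $\pi$ ending at a sink, let
$J(\pi)$ be the interval of the sink trimmed by all floors on $\pi$.

\begin{lemma}\label{lem:paths}
  Let $C$ be a cell of a node $u$.
  \begin{enumerate}
  \item The paths $\pi$ from sources to $C$ correspond one-to-one to the
    integers $j\in\row(C)$. Here $j$ is the coordinate of the source, and
    $I(\pi)$ is the step of $g_C$ at $j$.
  \item The paths $\pi$ from $C$ to sinks correspond one-to-one to the
    integers $i\in\slab(u)$. Here $i$ is the coordinate of the sink, and
    $J(\pi)$ is the step of $f_C$ at $i$.
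  \end{enumerate}
\end{lemma}
\begin{proof}
  We prove the first part by induction from the root. A row of the root
  contains no integer, and no arc enters its cell. Suppose that $u$ has parent
  $v$, and let $j$ be an integer in $\row(C)$. If $j\in Y_v$, then $j$ is the
  coordinate of exactly one source attached to $C$, and lies in no row of $v$.
  Otherwise, $j$ lies in the row of exactly one cell $C_0$ of $v$, which has
  an arc $\alpha$ to $C$. By~\eqref{eq:g}, the step of $g_C$ at $j$ is the
  step of $g_{C_0}$ at $j$ trimmed by $\varphi(\alpha)$, and we apply the
  induction hypothesis to $C_0$.

  The second part follows by induction from the leaves. The slab of a leaf
  contains no integer, and no arc leaves its cells. In any other slab, an
  integer either equals $x_u$ or lies in the slab of exactly one child,
  where~\eqref{eq:f} applies.
\end{proof}

Call a path from a source to a sink \emph{good} if some number lies in the
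intervals of both its ends and exceeds all its floors. Apply
Lemma~\ref{lem:paths} to the last cell on the path. It shows that the
source-to-sink paths correspond one-to-one to the \Cb-points. By
Lemma~\ref{lem:vertex}, \emph{the good paths correspond exactly to the
\Cb-vertices}. In particular, there are at most $k_B$ good paths.

Call a path \emph{live} if it is a prefix of a good path. For a cell $D$, put
$R(D)=\ran(f_D)$. For a sink $D$, let $R(D)$ be its interval. The next lemma
says that one trimmed interval is enough to certify an output.

\begin{lemma}\label{lem:live}
  A path $\pi$ from a source to a cell or sink $D$ is live if and only if
  $I(\pi)\cap R(D)\ne\emptyset$.
\end{lemma}
\begin{proof}
  For a sink, this is the definition of a good path. For a cell, $\pi$ is live
  if and only if $I(\pi)$ meets $J(\pi')$ for some path $\pi'$ from $D$ to a
  sink. By Lemma~\ref{lem:paths}, these intervals $J(\pi')$ are the steps of
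  $f_D$. Now apply Lemma~\ref{lem:range}.
\end{proof}

Exploring the live paths one arc at a time would take $O(M+k_B\log n)$ time.
To do better, we must skip the stretches on which a live path has only one
live continuation.

\paragraph{Canonical Arcs.}
We cut each path where the maximum of $g$ catches up with the maximum of $f$.

\begin{definition}
  A cell $C$ is \emph{early} if $\max g_C<\max f_C$, and \emph{late}
  otherwise. All sources are early and all sinks are late. An arc is
  \emph{canonical} if it goes from an early node to a late node.
\end{definition}

\begin{lemma}\label{lem:canonical}
  Every path from a source to a sink has exactly one canonical arc.
\end{lemma}
\begin{proof}
  Along an arc between two cells, $\max f$ does not increase by~\eqref{eq:f},
  and $\max g$ does not decrease by~\eqref{eq:g}. Hence no arc goes from a
  late node to an early node. The path starts at an early node and ends at a
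  late one.
\end{proof}

For a canonical arc $\alpha$, let $\mathcal{A}_\alpha$ be the set of prefixes
of good paths that end with $\alpha$, and let $\mathcal{B}_\alpha$ be the set
of suffixes of good paths that start with $\alpha$. By
Lemma~\ref{lem:canonical}, each good path has one such prefix and one such
suffix. Therefore,
\begin{equation}\label{eq:count}
  \sum_\alpha|\mathcal{A}_\alpha|\le k_B
  \qquad\text{and}\qquad
  \sum_\alpha|\mathcal{B}_\alpha|\le k_B.
\end{equation}
We first compute these sets, and then join prefixes to suffixes at each
canonical arc. A prefix $\pi$ is represented in constant space by its source,
its last arc and $I(\pi)$. Suffixes are represented in the same way.

\subsubsection{Reaching the Canonical Arcs}

\paragraph{Preferred Arcs.}
For an arc $\alpha$ whose head is an early cell $C$, let
\[
  \theta(\alpha)=\max\{\varphi(\alpha),\min f_C\}.
\]
At each early node having such outgoing arcs, we choose one with the smallest
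value of $\theta$ and call it \emph{preferred}. Every other arc leaving an
early node is a \emph{side arc}. In particular, all canonical arcs are side
arcs. The following lemma is the reason for our definition of early cells: the
same preferred arc works for all paths through a node.

\begin{lemma}\label{lem:preferred}
  Let $\pi$ be a path from a source to an early node $D$. If $\pi\alpha$ is
  live for some arc $\alpha$ from $D$ to an early cell, then $\pi\alpha^*$ is
  live for the preferred arc $\alpha^*$ of $D$.
\end{lemma}
\begin{proof}
  The interval $I(\pi)=(a,b)$ is nonempty. Trimming does not change the upper
  endpoint of an interval that stays nonempty. So $b$ is a value of $g$ in the
  cell to which the source is attached. Let $\beta$ be any arc from $D$ to an
  early cell $C$. Since $\max g$ does not decrease along arcs,
  \[
    b\le\max g_C<\max f_C.
  \]
  By Lemma~\ref{lem:live}, $\pi\beta$ is live if and only if
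  \[
    \max\{a,\theta(\beta)\}<\min\{b,\max f_C\}=b,
  \]
  that is, if and only if $\theta(\beta)<b$. The claim follows from
  $\theta(\alpha^*)\le\theta(\alpha)$.
\end{proof}

\paragraph{Data Structure.}
The preferred arcs form a rooted forest on the early nodes, in which the
parent of a node is the head of its preferred arc. We need to follow a path of
this forest without visiting its nodes. Below, a node counts as its own
ancestor. For an ancestor $u'$ of $u$, let $\Phi(u,u')$ be the largest floor
on the path from $u$ to $u'$, with $\Phi(u,u)=0$.

\begin{lemma}\label{lem:forest}
  Consider a rooted forest with $N$ nodes and height $O(\log n)$. Each edge
  has a floor, and each node stores $O(1)$ open intervals, called
  \emph{items}. All floors and endpoints lie in $\{0,\dots,n\}$. With
  $O(N+\log n)$ preprocessing time and space, we can answer the following
  query in $O(1+K)$ time, where $K$ is the number of reported items.

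  Given a node $u$ and integers $0\le a<b\le n$, report every item $(c,d)$
  stored at an ancestor $u'$ of $u$ such that
  \begin{equation}\label{eq:query}
    \max\{a,c,\Phi(u,u')\}<\min\{b,d\},
  \end{equation}
  together with $\Phi(u,u')$.
\end{lemma}
\begin{proof}
  Discard the empty items. List the nodes in preorder, and cut the list into
  groups of $\lceil\log_2n\rceil$ consecutive nodes, the last group possibly
  being smaller. The \emph{cluster} of a group consists of the group and all
  ancestors of its first node. A cluster contains all ancestors of each of its
  nodes. Indeed, subtrees are contiguous in preorder, so an ancestor that
  precedes the group is an ancestor of its first node. Each cluster has
  $O(\log n)$ nodes, and the clusters have total size $O(N+\log n)$. We
  preprocess each cluster in time linear in its size, and answer a query at
  $u$ in the cluster of the group of $u$.

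  Number the items of a cluster according to the preorder of their nodes. A
  set of items is then a bit vector of $O(1)$ words. For an integer $s$, let
  \[
    \mathrm{Lo}(s)=\{(c,d):c<s\},\qquad \mathrm{Hi}(s)=\{(c,d):d>s\}.
  \]
  We store the lower endpoints in a small set, appending item numbers to break
  ties, and tabulate the bit vector of each prefix of their sorted order. One
  rank query then gives $\mathrm{Lo}(s)$. We obtain $\mathrm{Hi}(s)$ from the
  upper endpoints in the same way.

  Next, sort the edges of the cluster by floor, again with a small set. For
  each node $u$, store the set $E(u)$ of edges between $u$ and its root as a
  bit vector in this order. For a proper ancestor $u'$, the most significant
  bit of $E(u)\setminus E(u')$ gives $\Phi(u,u')$ in constant time.

  Finally, for each node $u$, store the set $A(u)$ of items $(c,d)$ at
  ancestors $u'$ with $d>\Phi(u,u')$. For a root, these are its own items. If
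  $u$ is joined to its parent $p$ by an edge of floor $\varphi$, then
  \[
    A(u)=\{\text{items of }u\}\cup\bigl(A(p)\cap\mathrm{Hi}(\varphi)\bigr).
  \]
  So $E(u)$ and $A(u)$ are computed in preorder, in constant time per node.

  Since $a<b$ and $c<d$, an item satisfies~\eqref{eq:query} if and only if it
  belongs to $A(u)\cap\mathrm{Hi}(a)\cap\mathrm{Lo}(b)$ and $\Phi(u,u')<b$. We
  compute this intersection in constant time and extract its items by
  decreasing number. They appear in order of their distance from $u$, so
  $\Phi(u,u')$ never decreases. We report them until we meet one with
  $\Phi(u,u')\ge b$.
\end{proof}

We apply Lemma~\ref{lem:forest} to the forest of preferred arcs. For each side
arc $\beta$ from $D$ to $D'$, we store at $D$ the item $R(D')$ trimmed by
$\varphi(\beta)$.

\paragraph{Search Algorithm.}
Let $\pi$ be a path from a source to an early node $D$, with $I(\pi)$
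nonempty. The procedure $\textsc{Extend}(\pi)$ queries the forest with $D$ and
the endpoints of $I(\pi)$. By Lemma~\ref{lem:live}, the reported items
correspond exactly to the live paths $\pi'$ obtained from $\pi$ by appending
zero or more preferred arcs and then one side arc $\beta$. We get $I(\pi')$ by
trimming $I(\pi)$ by the reported value of $\Phi$ and by $\varphi(\beta)$. If
$\beta$ is canonical, we add $\pi'$ to $\mathcal{A}_\beta$. Otherwise, we call
$\textsc{Extend}(\pi')$. We start one call at each source whose interval is
nonempty.

\begin{lemma}\label{lem:reach}
  All sets $\mathcal{A}_\alpha$ and $\mathcal{B}_\alpha$ can be computed in
  $O(M+k_B)$ time.
\end{lemma}
\begin{proof}
  Cut a path of $\mathcal{A}_\alpha$ after each of its side arcs. Every prefix
  obtained in this way is live, and is reported by the call on the preceding
  one. So the algorithm finds the path, and finds it exactly once.

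  We claim that there are at most $k_B$ recursive calls. Consider a recursive
  call on $\pi$. The path $\pi$ is live and ends with a side arc into an early
  cell. Append preferred arcs to it for as long as it stays live. The
  resulting path is live and ends at an early cell, so it has a live extension
  by one arc $\alpha$. The head of $\alpha$ is late, since otherwise
  Lemma~\ref{lem:preferred} would allow one more preferred arc. Thus we have
  extended $\pi$ to a member of $\mathcal{A}_\alpha$. We recover $\pi$ from
  this member by cutting it after its last side arc into an early cell. Hence
  distinct calls give distinct members, and the claim follows
  from~\eqref{eq:count}.

  Each reported item either starts a recursive call or adds a member to some
  $\mathcal{A}_\alpha$. So at most $2k_B$ items are reported. There are $O(M)$
  initial calls, and the total time is $O(M+k_B)$ by Lemma~\ref{lem:forest}.

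  For the sets $\mathcal{B}_\alpha$, reverse all arcs and exchange $f$ with
  $g$, sources with sinks, and early with late. Lemma~\ref{lem:live} carries
  over by the first part of Lemma~\ref{lem:paths}. In the proof of
  Lemma~\ref{lem:preferred}, the upper endpoint $b$ is now a value of $f$, and
  $\max f$ does not decrease along reversed arcs. For a late cell $C$, we thus
  have $b\le\max f_C\le\max g_C$. This gives $\min\{b,\max g_C\}=b$, which is
  all that the proof needs. The rest of the argument is unchanged.
\end{proof}

\subsubsection{Joining the Two Halves at Each Canonical Arc}
Let $\pi\in\mathcal{A}_\alpha$ and $\pi'\in\mathcal{B}_\alpha$. Gluing them
along $\alpha$ gives a good path if and only if
$I(\pi)\cap J(\pi')\ne\emptyset$. By Lemma~\ref{lem:canonical}, every good
path arises exactly once in this way. It remains to report the intersecting
pairs between two sets of nonempty open intervals on a line.

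One radix sort orders the endpoints for all canonical arcs together, first by
arc and then by value. At equal values, upper endpoints come first. This takes
$O(M+k_B)$ time by~\eqref{eq:count}. For each arc, we sweep over its endpoints
and keep the current intervals of each set in a doubly linked list. At a lower
endpoint, we pair the new interval with every interval in the other list. The
sweep takes constant time per endpoint and per reported pair.

The sink and the source of a reported pair give the coordinates of the vertex.
By Lemma~\ref{lem:vertex}, its labels are the lower endpoint of
$I(\pi)\cap J(\pi')$, the upper endpoints of $I(\pi)$ and $J(\pi')$, and the
larger of these two upper endpoints. The higher sides recorded at the source
and the sink tell which square has which label. Together with
Lemma~\ref{lem:summary}, this proves the following.

\begin{lemma}\label{lem:band}
  The vertices in $B$ and their labels can be reported in
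  $O(n+t\log n+k_B)$ time and space.
\end{lemma}

\section{Constructing the Visibility Map}\label{sec:map}
We now collect the vertices of the whole scene and assemble them into a doubly
connected edge list.

\paragraph{Vertices.}
Let $s=\lceil n/\log_2n\rceil$. Sort the $2n$ horizontal sides by
$y$-coordinate. Draw a horizontal line through every $s$th side, and add the
lines $y=0$ and $y=m'+1$. These lines bound $O(\log n)$ bands, each with fewer
than $s$ inner rectangles. By Lemma~\ref{lem:band}, a band $B$ takes
$O(n+k_B)$ time and space. To find the vertices on a separating line $y=j$, we
paint the values of $z$ along $y=j-\frac12$ and $y=j+\frac12$ in $O(n)$ time,
and test each grid point of the line. We handle the bands one at a time and
reuse the working space. In total, this takes $O(n\log n+k)$ time and $O(n+k)$
space.

\paragraph{Edges.}
An edge leaves a vertex in a given direction exactly when the two labels on
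either side of that direction differ. It continues through grid points that
are not vertices, with the same values of $z$ on its two sides. It therefore
ends at the next vertex on its line. Radix sorting the vertices by $(x,y)$ and
by $(y,x)$ gives all edges in $O(n+k)$ time, each with the rectangles seen on
its two sides. We then trace all boundary cycles in $O(k)$ time.

\paragraph{Faces.}
It remains to group the cycles that bound the same face. We use the standard
method~\cite[Section~2.3]{book}. For each connected component of the map, take
its lexicographically smallest vertex $(i,j)$, and shoot a ray to the left
from $(i-\frac12,j+\frac12)$. Link the cycle around the outside of the
component to the first cycle that the ray hits, or to the unbounded face if it
hits none. The connected components of these links are the faces.

No edge leaves such a vertex leftward or downward. Hence the three squares
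other than its upper right one have the same label. If this label belongs to a
rectangle, that rectangle covers all four squares. In either case, the upper
right square shows a higher rectangle that covers none of the other three. So
$(i,j)$ is the lower left corner of an input rectangle. It thus suffices to
shoot one ray for each of the $n$ lower left corners, which we do while
processing the band containing the ray.

Let $C$ be the cell of the root with row $(j,j+1)$. On $C$ we have $z=f_C$, so
we seek the largest integer $i'<i$ at which $f_C$ has a nonempty step. The
cells reachable from $C$ form a copy of $T$. Suppose that we reach a cell $C'$
of a node $v$ by a path with largest floor $\Phi$. By~\eqref{eq:f}, $f_C$
equals $\max\{\Phi,f_{C'}\}$ on $\slab(v)$. So $f_C$ has a nonempty step in
$\slab(v)$ exactly when $\ran(f_{C'})$ trimmed by $\Phi$ is nonempty. Its step
at $x_v$ is the interval of the sink of $C'$ trimmed by $\Phi$. Both tests
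take constant time.

The search path for $i$ in $T$ divides the integers in $(0,i)$ into
$O(\log n)$ splitting coordinates and $O(\log n)$ slabs. We take the rightmost
of these that has a nonempty step, if any, and descend into it if it is a
slab. This finds $i'$ in $O(\log n)$ time. Once the edges are known, a binary
search among the vertices on the line $x=i'$ identifies the edge that the ray
hits. All rays together take $O(n\log n)$ time.

\begin{theorem}
  The visibility map of $n$ axis-parallel rectangles at distinct heights,
  including the rectangle seen in each face, can be computed deterministically
  in $O(n\log n+k)$ time and $O(n+k)$ space, where $k$ is the number of
  vertices of the map. The algorithm runs on a word RAM and only compares the
  input coordinates. Its running time is optimal among such algorithms.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{book} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
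  \emph{Computational Geometry: Algorithms and Applications}. Springer, third
  edition, 2008.
\bibitem{Bern} M.~Bern. Hidden surface removal for rectangles. \emph{Journal
    of Computer and System Sciences}, 40:49--69, 1990.
\bibitem{CG} B.~Chazelle and L.~J. Guibas. Fractional cascading: I. A data
  structuring technique. \emph{Algorithmica}, 1:133--162, 1986.
\bibitem{Dorward} S.~E. Dorward. A survey of object-space hidden surface
  removal. \emph{International Journal of Computational Geometry and
    Applications}, 4:325--362, 1994.
\bibitem{FW} M.~L. Fredman and D.~E. Willard. Surpassing the information
  theoretic bound with fusion trees. \emph{Journal of Computer and System
    Sciences}, 47:424--436, 1993.
\bibitem{GT} H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a
  special case of disjoint set union. \emph{Journal of Computer and System
    Sciences}, 30:209--221, 1985.
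\bibitem{GAO} M.~T. Goodrich, M.~J. Atallah, and M.~H. Overmars.
  Output-sensitive methods for rectilinear hidden surface removal.
  \emph{Information and Computation}, 107:1--24, 1993.
\bibitem{Guting} R.~H. G\"uting. Optimal divide-and-conquer to compute measure
  and contour for a set of iso-rectangles. \emph{Acta Informatica},
  21:271--291, 1984.
\bibitem{GO} R.~H. G\"uting and T.~Ottmann. New algorithms for special cases
  of the hidden line elimination problem. \emph{Computer Vision, Graphics, and
    Image Processing}, 40:188--204, 1987.
\bibitem{KT} N.~Kitsios and A.~Tsakalidis. Space-optimal hidden line
  elimination for rectangles. \emph{Information Processing Letters},
  60:195--200, 1996.
\bibitem{MNU} K.~Mehlhorn, S.~N\"aher, and C.~Uhrig. Hidden line elimination
  for isooriented rectangles. \emph{Information Processing Letters},
  35:137--143, 1990.
\bibitem{OhAhn} E.~Oh and H.-K. Ahn. Finding pairwise intersections of
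  rectangles in a query rectangle. arXiv:1801.07362, 2018.
\bibitem{OY} M.~H. Overmars and C.-K. Yap. New upper bounds in Klee's measure
  problem. \emph{SIAM Journal on Computing}, 20:1034--1045, 1991.
\bibitem{PT} M.~P\u{a}tra\c{s}cu and M.~Thorup. Dynamic integer sets with
  optimal rank, select, and predecessor search. In \emph{Proc.\ 55th IEEE
    Symposium on Foundations of Computer Science}, pages 166--175, 2014.
\bibitem{PVY} F.~P. Preparata, J.~S. Vitter, and M.~Yvinec. Computation of the
  axial view of a set of isothetic parallelepipeds. \emph{ACM Transactions on
    Graphics}, 9:278--300, 1990.
\end{thebibliography}

\end{document}
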